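\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tu}{\tilde{\mathbf{u}}}

\title{A Short Proof of the Source-Channel Coding Theorems for the Multiple-Access Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
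Murin, Dabora and G\"und\"uz gave three sets of sufficient conditions for sending correlated sources losslessly over a multiple-access relay channel with side information, each with its own coding scheme. We prove all three with one code and one error estimate. The codewords are indexed directly by two consecutive source blocks. The relay and the destination then face the same decoding problem, in opposite directions of time, and Markov's inequality together with the law of large numbers settles it. The argument uses no binning, no Slepian-Wolf decoder and no typical sets. It also covers continuous channel outputs, which leads to a direct proof of the same authors' separation theorems for phase and Rayleigh fading.
\end{abstract}

\section{Introduction}

In the multiple-access relay channel (MARC), two transmitters share a channel to one destination and are assisted by a common relay \cite{KGG}. When the relay must reconstruct the sources too, one speaks of a multiple-access broadcast relay channel (MABRC). Murin, Dabora and G\"und\"uz \cite{MDG} studied both models with correlated sources, and with side information at the relay and at the destination.

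The longest proof in \cite{MDG} is that of the joint source-channel coding theorem \cite[Thm.~7]{MDG}. It uses a decode-and-forward (DF) code that reaches the relay by correlation preserving mapping (CPM) \cite{CES}, and reaches the destination by Slepian-Wolf (SW) binning \cite{SW}. The relay's analysis treats five kinds of wrong candidates, using a typicality lemma from \cite{CES}. The destination's analysis treats three more, and is followed by SW decoding and elimination of the bin rates. A second code exchanges the roles of CPM and binning \cite[Thm.~8]{MDG}, and a third uses two independent binnings \cite[Thm.~1]{MDG}.

All three codes can do without bins. Let the inputs in each channel block be indexed by the current and the previous source blocks. The relay knows the previous block and decodes the current one. The destination, working backwards, knows the current block and decodes the previous one. If the two blocks are modeled as independent copies of the source, these are two instances of a single problem. This observation gives the following results.

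1) We prove one achievability theorem, from first principles, by a single estimate that serves both decoders and all kinds of wrong candidates. Theorems 7, 8 and 1 of \cite{MDG} follow at full strength, including the common part of the sources.

2) The theorem allows CPM towards the relay and the destination at once, with no binning. Such a scheme was left for future work in \cite[Remark~20]{MDG}.

3) We deduce the separation theorems for fading channels \cite[Thms.~4--6]{MDG}, treating phase and Rayleigh fading together. No capacity theorem for fading MARCs is assumed.

We neither use nor revisit the necessary conditions for general discrete channels in \cite[Thms.~2, 3]{MDG}.

\subsection*{Prior Work}

CPM, and the use of an auxiliary codeword indexed by the common part, are due to Cover, El Gamal and Salehi \cite{CES}. Other proofs of their theorem for the multiple-access channel appear in \cite{AH} and \cite[Ch.~14]{EK}. DF is due to Cover and El Gamal \cite{CEG}, and backward decoding to Willems \cite{Willems}. The two were applied to the MARC in \cite{KGG}.

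Tuncel \cite{Tuncel} showed that codewords indexed by source sequences, with joint decoding, can replace binning when receivers have different side information. G\"und\"uz, Erkip, Goldsmith and Poor \cite{GEGP} carried this idea to single-source relay networks with sliding-window decoding, while their backward decoding scheme keeps the bins. Indexing by the previous source block already occurs in \cite[Thm.~8]{MDG}. A later paper \cite{MDG2} combines CPM and bins with a simultaneous decoder. It obtains a further set of conditions, which we do not claim to recover.

Our error estimate is a random-coding union bound \cite{PPV} for maximum a posteriori (MAP) decoding. MAP decoding of correlated sources over a multiple-access channel is studied in \cite{RFMG}. The closest precedent for the estimate is the one-shot version of \cite{CES} by Yassaee, Aref and Gohari \cite[Thm.~9]{YAG}, who use a stochastic decoder and Jensen's inequality. We claim no novelty for bounding a sum of likelihoods by its mean. Our contribution is the reduction of the relay theorems to one such bound. For fading channels, the use of uniform phases in the converse comes from \cite{KGG}, and the Rayleigh conditions come from \cite{Dabora}.

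Section~\ref{sec:model} fixes the model. Section~\ref{sec:joint} states the achievability theorem and derives its three special cases, Section~\ref{sec:fading} treats fading channels, and Section~\ref{sec:concl} concludes. The achievability theorem is proved in the Appendix.

\section{Notations and Model}\label{sec:model}

Capital letters denote random variables, and boldface letters denote blocks of symbols. Logarithms are to base two. We write $S=(S_1,S_2)$ and $X=(X_1,X_2,X_3)$, and $\emptyset$ stands for a constant. For a nonempty $J\subseteq\{1,2\}$ we put $J^c=\{1,2\}\setminus J$ and $J^+=J\cup\{3\}$. Subscript $J$ denotes a subvector for random variables, and a sum over $J$ for rates.

\subsection{Problem Formulation}

The samples $(S_1,S_2,W_3,W)$ are independent and identically distributed (i.i.d.) over a finite alphabet. We fix a common part $T=h_1(S_1)=h_2(S_2)$, which may be constant. The channel $p(y_3,y|x)$ is memoryless. Its input alphabets are finite, except in the fading model below. Its outputs may be finite or Euclidean, and in the latter case $p$ denotes a density with respect to a dominating measure.

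In an $(M,N)$ code, transmitter $i$ maps $S_i^M$ to $X_i^N$. The relay chooses $X_{3,k}$ as a function of $(Y_3^{k-1},W_3^M)$, and the destination estimates $S^M$ from $(Y^N,W^M)$. In the MABRC the relay also estimates $S^M$, from $(Y_3^N,W_3^M)$. An error occurs if a required estimate is wrong. Every code for the MABRC is thus a code for the MARC.

\begin{definition}
The source-channel rate $\kappa$ is achievable if there are $(M,\lfloor\kappa M\rfloor)$ codes whose error probability tends to zero as $M\to\infty$.\footnote{This is how we read \cite[Def.~3]{MDG}. The constructions in \cite{MDG} bring $N/M$ arbitrarily close to $\kappa$, and ours also satisfy $N\le\kappa M$.}
\end{definition}

\subsection{Fading Gaussian MARCs}

The fading channel is
\[
Y=\sum_{i=1}^3G_{i1}X_i+\xi,\qquad Y_3=\sum_{i=1}^2G_{i3}X_i+\xi_3,
\]
with $\CN(0,1)$ noises $\xi,\xi_3$. The gains and noises are mutually independent and i.i.d.\ in time. Under phase fading, $G_{il}$ has constant modulus $a_{il}$ and a uniform phase. Under Rayleigh fading, $G_{il}\sim\CN(0,a_{il}^2)$. Each receiver observes its incoming gains, which we count as part of its channel output, and no node knows its outgoing gains. Every input symbol must satisfy $\E|X_{i,k}|^2\le P_i$, where $P_i>0$.

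\section{Joint Source-Channel Achievable Rates for MARCs and MABRCs}\label{sec:joint}

\subsection{One Theorem for Both Decoders}

Let $(S',T',W_3',W')$ be an independent copy of $(S,T,W_3,W)$. It represents the previous source block. Take finite auxiliary variables $Q,Q',V_1,V_2$ and a joint distribution of the form
\begin{equation}\label{eq:dist}
\begin{split}
&p(s,w_3,w)\,p(s',w_3',w')\,p(q)\,p(q')\prod_{i=1}^2p(v_i)\,p(x_i|s_i,s_i',q,q',v_i)\\
&\qquad\times p(x_3|s',q',v_1,v_2)\,p(y_3,y|x).
\end{split}
\end{equation}
Let $\mK=\{\emptyset,T,S_1,S_2\}$. An element $K\in\mK$ names the part of a source block that a wrong candidate gets right. The variables that such a candidate shares with the truth, at the relay and at the destination, are
\begin{equation}\label{eq:Z}
\begin{aligned}
Z^r_\emptyset&=(S',Q',V_1,V_2,X_3), &\qquad Z^d_\emptyset&=(S,Q),\\
Z^r_T&=(Z^r_\emptyset,T,Q), & Z^d_T&=(Z^d_\emptyset,T',Q'),\\
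Z^r_{S_i}&=(Z^r_T,S_i,X_i), & Z^d_{S_i}&=(Z^d_T,S_i',V_i,X_i).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
The rate $\kappa=1$ is achievable for the MABRC, and hence for the MARC, if some distribution \eqref{eq:dist} satisfies, for every $K\in\mK$,
\begin{subequations}\label{eq:main}
\begin{align}
H(S|K,W_3)&<I(X;Y_3|Z^r_K,W_3),\label{eq:mainr}\\
H(S|K,W)&<I(X;Y|Z^d_K,W').\label{eq:maind}
\end{align}
\end{subequations}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{The Three Schemes as Special Cases}

Each corollary below holds for both the MARC and the MABRC. A condition containing $i$ and $j$ is imposed for $(i,j)=(1,2)$ and for $(i,j)=(2,1)$. The outputs depend on the other variables only through $X$. A conditioning variable can therefore be deleted from a right-hand side of \eqref{eq:main} whenever it is independent of $X$ given the remaining ones.

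\begin{corollary}[{\cite[Thm.~7]{MDG}}]\label{cor:7}
The rate $\kappa=1$ is achievable if
\begin{subequations}
\begin{align}
H(S_i|S_j,W_3)&<I(X_i;Y_3|S_j,V_i,X_j,X_3,W_3,Q),\label{eq:7a}\\
H(S|W_3,T)&<I(X_1,X_2;Y_3|V_1,V_2,X_3,W_3,T,Q),\label{eq:7b}\\
H(S|W_3)&<I(X_1,X_2;Y_3|V_1,V_2,X_3,W_3),\label{eq:7c}\\
H(S_i|S_j,W)&<I(X_i,X_3;Y|S_i,V_j,X_j,Q),\label{eq:7d}\\
H(S|W)&<I(X;Y|S,Q)\label{eq:7e}
\end{align}
\end{subequations}
for some input distribution $p(q)p(v_1)p(v_2)p(x_1|s_1,v_1,q)p(x_2|s_2,v_2,q)p(x_3|v_1,v_2)$.
\end{corollary}

\begin{IEEEproof}
Use these factors in \eqref{eq:dist}, with $Q'$ constant. The primed variables are independent of all others and drop out. For $K=T$ and $K=\emptyset$, condition \eqref{eq:mainr} is \eqref{eq:7b} and \eqref{eq:7c}, and condition \eqref{eq:maind} follows from \eqref{eq:7e}.

Now let $K=S_j$. Given $(S_j,W_3,V_i,Q)$, the input $X_i$ is independent of $(V_j,X_j,X_3)$. Deleting $T$ and $V_j$ thus turns \eqref{eq:mainr} into \eqref{eq:7a}. Given $(S_i,V_j,Q)$, the pair $(X_i,X_3)$ is independent of $(S_j,X_j)$. Deleting $S_j$ thus turns \eqref{eq:maind} into \eqref{eq:7d}.
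\end{IEEEproof}

\begin{corollary}[{\cite[Thm.~8]{MDG}}]\label{cor:8}
The rate $\kappa=1$ is achievable if
\begin{subequations}
\begin{align}
H(S_i|S_j,W_3)&<I(X_i;Y_3|S_i,X_j,X_3,Q),\label{eq:8a}\\
H(S|W_3)&<I(X_1,X_2;Y_3|S,X_3,Q),\label{eq:8b}\\
H(S_i|S_j,W)&<I(X_i,X_3;Y|S_j,X_j,W,Q),\label{eq:8c}\\
H(S|W,T)&<I(X;Y|W,T,Q),\label{eq:8d}\\
H(S|W)&<I(X;Y|W)\label{eq:8e}
\end{align}
\end{subequations}
for some input distribution $p(q)p(x_1|s_1,q)p(x_2|s_2,q)p(x_3|s,q)$.
\end{corollary}

\begin{IEEEproof}
Use these factors in \eqref{eq:dist} with $(S',Q')$ in place of $(S,Q)$, and let $Q,V_1,V_2$ be constant. Now the unprimed sources and side information drop out of the right-hand sides, and we erase the primes. Condition \eqref{eq:maind} is \eqref{eq:8c}--\eqref{eq:8e}. For $K=T$ and $K=\emptyset$, condition \eqref{eq:mainr} follows from \eqref{eq:8b}. For $K=S_j$ it is \eqref{eq:8a}, because $X_i$ is independent of $(S_j,X_j,X_3)$ given $(S_i,Q)$.
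\end{IEEEproof}

\begin{corollary}[{\cite[Thm.~1]{MDG}}]\label{cor:1}
The rate $\kappa$ is achievable if
\begin{align*}
H(S_i|S_j,W_3)&<\kappa I(X_i;Y_3|V_i,X_j,X_3), & H(S|W_3)&<\kappa I(X_1,X_2;Y_3|V_1,V_2,X_3),\\
H(S_i|S_j,W)&<\kappa I(X_i,X_3;Y|V_j,X_j), & H(S|W)&<\kappa I(X;Y)
\end{align*}
for some input distribution $p(v_1)p(v_2)p(x_1|v_1)p(x_2|v_2)p(x_3|v_1,v_2)$.
\end{corollary}

\begin{IEEEproof}
For $\kappa=1$ this is Corollary~\ref{cor:7} with $T,Q$ constant and inputs independent of the sources. In general, choose a fraction $\nu/\ell<\kappa$ for which the inequalities still hold. Apply the case $\kappa=1$ with $\ell$ source samples as one letter, $\nu$ channel uses as one use, and the product input distribution. This takes $\nu\lceil M/\ell\rceil\le\kappa M$ channel uses for large $M$.
\end{IEEEproof}

\subsection{Discussion}

\begin{remark}
The two bin rates in \cite[Thm.~1]{MDG} adapt the code to the two side information sequences. Here the decoders do this instead, by weighting each candidate with its probability given their own side information.
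\end{remark}

\begin{remark}
The proof of \cite[Thm.~7]{MDG} separates the cases in which two different common parts do or do not receive equal auxiliary codewords. We need no such distinction. Codewords with different indices are drawn separately, and that is all the proof uses.
\end{remark}

\begin{remark}
With $Q,Q',V_1,V_2$ constant, our code is the CPM-only code considered in \cite[Remark~20]{MDG}. The obstacle raised there is that consecutive source blocks are independent. In \eqref{eq:dist} this independence is part of the single-letter distribution, so it causes no difficulty.
\end{remark}

\section{Optimality of Separation for Fading Gaussian MARCs and MABRCs}\label{sec:fading}

For nonempty $J\subseteq\{1,2\}$ define
\[
H_J=H(S_J|S_{J^c},W),\qquad
C_J=\E\log\Big(1+\sum_{i\in J^+}|G_{i1}|^2P_i\Big),\qquad
\Gamma_J=1+\sum_{i\in J}|G_{i3}|^2P_i .
\]

\begin{theorem}[{\cite[Thms.~4--6]{MDG}}]\label{thm:fading}
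Consider a phase or Rayleigh fading MARC in which
\begin{equation}\label{eq:strong}
1+\sum_{i\in J^+}a_{i1}^2P_i\le\frac{1}{\E\{1/\Gamma_J\}}\qquad\text{for all }J.
\end{equation}
If $H_J<\kappa C_J$ for all $J$, then $\kappa$ is achievable with separate source and channel codes. If $\kappa$ is achievable, then $H_J\le\kappa C_J$ for all $J$. Both statements hold for the MABRC when, in addition, $H(S_J|S_{J^c},W_3)\le H_J$ for all $J$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:strong} is exactly the hypothesis of \cite{MDG} in each model. Under phase fading, $\Gamma_J$ is constant. Under Rayleigh fading, put $\alpha_i=a_{i3}^2P_i$ and
\[
\varphi(\alpha)=\int_0^\infty\frac{e^{-t/\alpha}}{1+t}\,dt=e^{1/\alpha}E_1(1/\alpha).
\]
The density of $\Gamma_J-1$ is $e^{-t/\alpha_i}/\alpha_i$ for $J=\{i\}$, and $(e^{-t/\alpha_2}-e^{-t/\alpha_1})/(\alpha_2-\alpha_1)$ for $J=\{1,2\}$. The right-hand side of \eqref{eq:strong} is therefore $\alpha_i/\varphi(\alpha_i)$ or $(\alpha_2-\alpha_1)/(\varphi(\alpha_2)-\varphi(\alpha_1))$, the latter read as a limit when $\alpha_1=\alpha_2$.
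\end{remark}

\subsection{Necessity Proof}

Let $G_k$ be the vector of gains into the destination at time $k$, and $|G_k|$ the vector of their moduli. Put
\[
D_k=(Y^{k-1},G^{k-1},S_{J^c}^M,W^M),\qquad \tilde Y_k=\sum_{i\in J^+}G_{i1,k}X_{i,k}+\xi_k .
\]
The vector $G_k$ is independent of $(S^M,D_k,X_k)$, and $D_k$ determines $X_{J^c,k}$. Fano's inequality and the chain rule give
\[
MH_J-o(M)\le\sum_{k=1}^N I(S_J^M;Y_k|G_k,D_k)\le\sum_{k=1}^N\Big[h\big(\tilde Y_k\,\big|\,|G_k|\big)-h(\xi_k)\Big].
\]
Given $|G_k|$, the phases are independent and uniform, so the cross terms in the second moment of $\tilde Y_k$ vanish. That moment is then at most $1+\sum_{i\in J^+}|G_{i1,k}|^2P_i$. Since the Gaussian law maximizes entropy for a given second moment, each summand is at most $C_J$. Dividing by $M$ gives $H_J\le\kappa C_J$.

\subsection{Sufficiency Proof}

\emph{Rates.} We have $H_{\{1\}}+H_{\{2\}}\le H_{\{1,2\}}$ and $C_{\{1,2\}}\le C_{\{1\}}+C_{\{2\}}$. Hence there are $R_1,R_2$ with $H_J<R_J<\kappa C_J$ for all $J$. By rational approximation, there are positive integers $\ell,\nu,r_1,r_2$ with $\nu/\ell<\kappa$ and $\ell H_J<r_J<\nu C_J$.

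\emph{Channel code.} For independent inputs $X_i\sim\CN(0,P_i)$, with the gains included in the outputs,
\[
I(X_{J^+};Y|X_{J^c})=C_J,\qquad I(X_J;Y_3|X_{J^c},X_3)=\E\log\Gamma_J .
\]
Jensen's inequality, used before and after \eqref{eq:strong}, gives
\[
\E\log\Gamma_J\ge-\log\E\{1/\Gamma_J\}\ge\log\Big(1+\sum_{i\in J^+}a_{i1}^2P_i\Big)\ge C_J .
\]
Thus both mutual informations exceed $r_J/\nu$. They still do after the inputs are rounded towards zero on a sufficiently large and fine finite grid. Indeed, independence of the inputs lets us write each as an unconditional mutual information, which is lower semicontinuous under convergence in distribution \cite{Posner}. The rounded inputs satisfy $\E|X_i|^2<P_i$ and $|X_i|\le A$ for some $A$.

Apply Theorem~\ref{thm:main} with independent uniform $r_i$-bit letters as sources, $\nu$ channel uses as one use, and these independent inputs. Take the side information, the common part and the auxiliary variables to be constant. The resulting random code delivers $r_i\lceil M/\ell\rceil$ bits from transmitter $i$ to both receivers, in $\nu\lceil M/\ell\rceil\le\kappa M$ channel uses.

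\emph{Source code.} Assign to each sequence $s_i^M$ an independent uniform index of $r_i\lceil M/\ell\rceil$ bits, and send it with the channel code. Averaged over this assignment, the two indices are independent and uniform, as that code requires. The SW theorem \cite{SW}, \cite[Ch.~10]{EK} states that such random indices and $W^M$ determine $S^M$ with vanishing average error probability, provided that $r_J/\ell>H_J$ for all $J$. Under the extra MABRC hypothesis, it also applies at the relay with $W_3$.

\emph{Power constraints.} It remains to fix the random choices $\mC$ (indices, codebook and dummy samples) so that every symbol meets its constraint. We may assume that at least one source is not constant. The relay's first block, and the inputs of a transmitter with a constant source, are determined by $\mC$. They need not be sent, because each receiver knows its gains and can add their contribution itself.

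For any other symbol, let $\pi=\E\{|X_{i,k}|^2\,|\,\mC\}$ in the genie-aided system of the Appendix, so that $\E\pi=\E|X_i|^2<P_i$. Consider two independent source realizations with the same $\mC$. If they select different codewords for this symbol, their two symbols are independent. Hence $\operatorname{Var}\pi$ is at most $A^4$ times the probability that they select the same codeword. That event requires either two equal sequences from a nonconstant source, or the agreement of $\Omega(M)$ specified bits in two independent indices. Its probability is exponentially small in $M$.

By Chebyshev's inequality and a union bound over the symbols, with probability tending to one every $\pi$ lies below its $P_i$ by a fixed margin. The actual system differs from the genie-aided one only after a decoding error. This adds at most $A^2$ times the error probability given $\mC$, which tends to zero in probability. So some $\mC$ meets all the power constraints and has vanishing error probability. \hfill$\blacksquare$

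\section{Conclusions}\label{sec:concl}

The three discrete coding schemes of \cite{MDG} are instances of one code indexed by pairs of consecutive source blocks. For this code the relay and the destination obey the same error bound, which needs only a conditional expectation and the law of large numbers. The same bound supplies the channel code in the separation theorems for fading channels.

\appendices
\numberwithin{equation}{section}
\section{Proof of Theorem \ref{thm:main}}

Fix a distribution \eqref{eq:dist} satisfying \eqref{eq:main}. Fix $B$ so large that \eqref{eq:main} still holds with the right-hand sides multiplied by $B/(B+1)$. Put
\[
m=\lceil M/B\rceil,\qquad n=\lfloor M/(B+1)\rfloor .
\]
Then $n\le m$, $(B+1)n\le M$, and $n/m\to B/(B+1)$ as $M\to\infty$. A \emph{source block} is a sequence $\bs=(\bs_1,\bs_2)$ of length $m$ and positive probability. Its common part is denoted by $\bt$.

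\subsection{Codebook Construction}

To each pair $(\bs,\bs')$ of source blocks we attach seven codewords of length $n$:
\begin{equation}\label{eq:words}
\bq(\bt),\qquad \bq'(\bt'),\qquad \bv_i(\bs_i'),\qquad \bx_i(\bs_i,\bs_i'),\qquad \bx_3(\bs'),\qquad i=1,2 .
\end{equation}
Call the argument of a codeword its \emph{address}. Generate the codewords in this order, one for each address, using fresh randomness each time. The $j$th letter is drawn from the corresponding factor of \eqref{eq:dist}, given the $j$th letters of the source blocks and codewords on which that factor conditions. Call these blocks and codewords the \emph{parents}. The construction is well defined because the address of a codeword determines which parents it uses. Write $\bx(\bs,\bs')$ for the triple of channel inputs.

\subsection{Encoding}

Pad the source and side information sequences to length $Bm$. Cut them into blocks $\bs_b,\bw_{3,b},\bw_b$ for $1\le b\le B$, and add dummy source blocks $\bs_0$ and $\bs_{B+1}$. All added samples are drawn independently from the source distribution. They are known to every node and count as part of the random code.

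In channel block $b=1,\dots,B+1$, transmitter $i$ sends $\bx_i(\bs_{i,b},\bs_{i,b-1})$. The relay sends $\bx_3(\tilde\bs_{b-1})$, where $\tilde\bs_{b-1}$ is its estimate of $\bs_{b-1}$ and $\tilde\bs_0=\bs_0$.

\subsection{Decoding}

The relay works forwards. The destination starts from $\hat\bs_{B+1}=\bs_{B+1}$ and works backwards. For $1\le b\le B$ they compute
\begin{align*}
\tilde\bs_b&=\arg\max_{\bs}\ p(\bs|\bw_{3,b})\,p\big(\by_{3,b}\,\big|\,\bx(\bs,\tilde\bs_{b-1})\big),\\
\hat\bs_b&=\arg\max_{\bs}\ p(\bs|\bw_{b})\,p\big(\by_{b+1}\,\big|\,\bx(\hat\bs_{b+1},\bs)\big).
\end{align*}

\subsection{Error Probability Analysis}

Consider the \emph{genie-aided} system with the same sources, code and channel noise, in which the relay's input and both decoding rules use the true neighboring blocks instead of their estimates. If its $2B$ decisions are all correct, so are those of the actual system, by induction forwards for the relay and then backwards for the destination. It suffices to show that each genie-aided decision has vanishing error probability, averaged over the random code. Some realization of the code then does at least as well as the average.

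Fix one decision, at either receiver. Let $\bu$ be the block to be decoded, and let $\bw$ and $\by$ be the side information and channel output used. Let $\bx(\tu)$ be the input triple when $\bu$ is replaced by a candidate $\tu$ and the neighboring block is kept. The decoder maximizes
\[
L(\tu)=p(\tu|\bw)\,p(\by|\bx(\tu)).
\]
For $K\in\mK$, let $\bk=K(\bu)$ be the corresponding part of $\bu$. Let $\bz_K$ consist of the true source blocks and codewords listed in $Z^r_K$ for the relay, or in $Z^d_K$ for the destination. All distributions below are averaged over the code. The first $n$ letters of the true blocks, codewords and outputs are then i.i.d.\ according to \eqref{eq:dist}, and are independent of the remaining source letters.

Say that $\tu\ne\bu$ has \emph{type} $S_i$ if $\tu_i=\bu_i$. It has type $T$ if both components differ but the common parts agree, and type $\emptyset$ if the common parts differ. Comparing \eqref{eq:Z} with the addresses in \eqref{eq:words} shows two facts, for either receiver.
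\begin{itemize}
\item[(a)] A candidate of type $K$ shares with $\bu$ the codewords in $\bz_K$. Each of its other codewords has a different address from the corresponding codeword of $\bu$.
\item[(b)] The list $\bz_K$ contains $\bk$, and it contains the parents of all its codewords. It is generated from $\bk$ and the neighboring block alone. Hence $p(\tu|\bw)=p(\bk|\bw)\,p(\tu|\bz_K,\bw)$ whenever $K(\tu)=\bk$.
\end{itemize}

Condition on $\mF$, which consists of the two true source blocks, their seven codewords, $\bw$ and $\by$. By (a), the unshared codewords of a candidate $\tu$ of type $K$ are still to be drawn. They are drawn exactly as they would be, given $\bz_K$, if $\tu$ were the true block. Therefore
\[
\E\big\{p(\by|\bx(\tu))\,\big|\,\mF\big\}=p(\by|\tu,\bz_K,\bw).
\]
Summing over candidates and using (b),
\begin{align*}
\E\Big\{\sum_{\tu\text{ of type }K}L(\tu)\,\Big|\,\mF\Big\}
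&\le p(\bk|\bw)\sum_{\tu:\,K(\tu)=\bk}p(\tu|\bz_K,\bw)\,p(\by|\tu,\bz_K,\bw)\\
&=p(\bk|\bw)\,p(\by|\bz_K,\bw).
\end{align*}
An error requires $L(\tu)\ge L(\bu)$ for some $\tu\ne\bu$. The value $L(\bu)$ is determined by $\mF$ and is almost surely positive. Markov's inequality, applied to each of the four types, gives
\begin{equation}\label{eq:bound}
\Pr\{\text{error}\}\le\sum_{K\in\mK}\E\min\{1,\rho_K\},\qquad
\rho_K=\frac{p(\by|\bz_K,\bw)}{p(\bu|\bk,\bw)\,p(\by|\bx(\bu))}.
\end{equation}

Each factor of $\rho_K$ is a product over letters, so
\[
\log\rho_K=\sum_{j=1}^m\log\frac{1}{p(u_j|k_j,w_j)}-\sum_{j=1}^n\log\frac{p(y_j|x_j)}{p(y_j|z_{K,j},w_j)} .
\]
Each sum has i.i.d.\ terms, which are integrable because the source and input alphabets are finite. Their means are the left- and right-hand sides of \eqref{eq:mainr} for the relay, and of \eqref{eq:maind} for the destination. By the law of large numbers and the choice of $B$, $\frac1m\log\rho_K$ converges in probability to a negative constant. Thus $\rho_K\to0$ in probability, and the bound \eqref{eq:bound} tends to zero. \hfill$\blacksquare$

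\end{document}
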